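\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\unvd}{unvd}
\newenvironment{proofclaim}{\noindent{\it Proof of claim. }}{\strut\hfill$\lozenge$\vspace{2ex}}

\title{Blow-ups do not preserve linear unavoidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family of acyclic digraphs is linearly unavoidable if each of its members $D$ appears in all tournaments on $O(|V(D)|)$ vertices. Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta, and Rambaud conjectured that, for families of bounded maximum average degree, this property is inherited by $k$-blow-ups, and they proved it for oriented trees.

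We disprove the conjecture for every $k\geq 2$, and show that it fails by a polynomial factor. More precisely, for infinitely many $n$, we construct a digraph of order $n$ and maximum average degree less than $32$ which is a spanning subdigraph of every tournament of order $n$, but whose $2$-blow-up is avoided by a tournament of order at least $n^{1+c}$, where $c>0$ is an absolute constant.
\end{abstract}

\sloppy

\section{Introduction}

The {\bf unavoidability} $\unvd(D)$ of an acyclic digraph $D$, also known as its oriented Ramsey number, is the least $N$ such that all tournaments of order $N$ contain $D$. For the transitive tournament $TT_n$, it is exponential in $n$ and at most $2^{n-1}$, see Erd\H{o}s and Moser~\cite{ErMo}. It can be far smaller for sparse digraphs. A family $\mathcal F$ is {\bf linearly unavoidable} if $\unvd(D)=O(|V(D)|)$ for $D\in\mathcal F$, and {\bf polynomially unavoidable} if $\unvd(D)\leq |V(D)|^{O(1)}$ for $D\in\mathcal F$. We measure sparsity by the {\bf maximum average degree}, which is the largest value of $2|A(D')|/|V(D')|$ over the nonempty subdigraphs $D'$ of $D$.

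H\"aggkvist and Thomason~\cite{HaTh} showed that oriented trees are linearly unavoidable, and K\"uhn, Mycroft, and Osthus~\cite{KMO} obtained the optimal bound for large trees. Other linearly unavoidable families are the $k$-th powers of directed paths for fixed $k$~\cite{paths} and the $1$-subdivisions of transitive tournaments~\cite{DMSY}.

Sparsity alone is not enough. Fox, He, and Wigderson~\cite{FHW} found acyclic digraphs of order $n$ and maximum degree $\Delta$ with unavoidability $n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}$. Brada\v{c}, Morawski, Sudakov, and Wigderson~\cite{BMSW1} then showed that $3$-degenerate acyclic digraphs are not even polynomially unavoidable.

To understand which sparse families are linearly unavoidable, Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta, and Rambaud~\cite{AHLLPR} looked for operations that preserve this property. The {\bf $k$-blow-up} $D[k]$ of a digraph $D$ has vertex set $V(D)\times[k]$, and has an arc from $(u,i)$ to $(v,j)$ whenever $uv\in A(D)$.\footnote{The displayed formula in the 2024 preprint of~\cite{AHLLPR} leaves out the arcs with $i=j$, while its abstract and proofs include them. The conjecture fails under either reading: our digraph $G$ is bipartite, so its $16$-blow-up in the restricted sense contains $G[8]$.}

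\begin{conjecture}[Aboulker \textit{et al.}~\cite{AHLLPR}]\label{conj}
Let $k$ be a positive integer. For every linearly unavoidable family $\mathcal F$ of bounded maximum average degree, the family $\mathcal F[k]=\{D[k]\mid D\in\mathcal F\}$ is linearly unavoidable.
\end{conjecture}

They proved this for oriented trees, with the bound $\unvd(F[k])\leq 2^{10+18k}kn$ for a tree $F$ of order $n$. Further evidence comes from the work of Morawski and Wigderson~\cite{MW} and of Brada\v{c}, Morawski, Sudakov, and Wigderson~\cite{BMSW2}: digraphs of bounded degree and bounded graded bandwidth are linearly unavoidable, and both parameters stay bounded under $k$-blow-ups.

\subsection*{Our results}

We show that Conjecture~\ref{conj} is false for every $k\geq 2$. It remains false if one starts from digraphs whose unavoidability equals their order, and asks only for an almost linear bound on the blow-ups.

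\begin{theorem}\label{thm:two}
For infinitely many $n$, there is an acyclic digraph $D$ of order $n$ and maximum average degree less than $32$ such that
\[
\unvd(D)=n \qquad\text{and}\qquad \unvd(D[k])>n^{1+1/2100}\quad\text{for every } k\geq 2.
\]
\end{theorem}

For slightly larger $k$, the examples are explicit and sparser.

\begin{theorem}\label{thm:eight}
For infinitely many $n$, there is an acyclic digraph $D$ of order $n$ and maximum average degree less than $8$ such that $\unvd(D)=n$ and $\unvd(D[8])>n^{1+1/700}$.
\end{theorem}

We have not optimised the constants. Our digraphs have isolated vertices, but this is inessential. Adding a vertex that dominates all the others makes a digraph connected, at most doubles its unavoidability, and increases its maximum average degree by at most $2$.

The usual sources of lower bounds are of no help here. Random tournaments show that the conjecture needs its degree hypothesis~\cite{AHLLPR}, but that argument gives nothing for bounded maximum average degree. Lexicographic powers, which are used in~\cite{FHW}, hardly distinguish $D$ from $D[k]$: if one power contains $D$, then a bounded number of further factors yields $D[k]$.

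We use instead a transitive sequence of clusters, in which each vertex reverses all its arcs to a sparse random set of later clusters. Two vertices typically have many reversed clusters in common, whereas any eight have boundedly many. The reversed arcs thus offer a digraph a flexibility that they deny to its $8$-blow-up.

Our digraph $G$, described in Section~\ref{sec:upper}, has two sets of vertices $H$ and $X$, linked by two kinds of vertices of degree four. In any large enough tournament, those of the first kind can be embedded in one of two ways, and both ways leave a lot of room between $H$ and $X$. Those of the second kind, which are much more numerous, are placed in this room. In Section~\ref{sec:lower}, we show that in the perturbed tournament the first kind forces $G[8]$ to be embedded backwards, with most of $X$ no later than half of $H$. Too little room is then left for the second kind.

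Several ingredients come from earlier work. The vertices of the first kind are modelled on the generalised subdivisions of transitive tournaments in~\cite{BMSW1}, from which we also take the idea of trapping such a vertex in the cluster of its neighbours. The upper bound combines dependent random choice~\cite{KoSu,FoSu} with greedy embedding in the manner of Graham, R\"odl, and Ruci\'nski~\cite{GRR}.

Our results leave open some weaker forms of Conjecture~\ref{conj}. In particular, our construction makes essential use of vertices of large degree.

\begin{problem}
Does Conjecture~\ref{conj} hold for families of bounded maximum degree? Does it hold for families closed under taking subdigraphs?
\end{problem}

\begin{problem}
Let $\mathcal F$ be a polynomially unavoidable family of bounded maximum average degree. Is $\mathcal F[k]$ polynomially unavoidable for every $k$?
\end{problem}

\section{Preliminaries}

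\subsection{Notation and basic facts}

For sets of vertices $P$ and $Q$ of a tournament, $P\Ra Q$ means that $xy$ is an arc for all $x\in P$ and $y\in Q$. A vertex $w$ is {\bf between} $P$ and $Q$ if $P\Ra\{w\}\Ra Q$. An {\bf embedding} is an injective map that sends arcs to arcs. We need two folklore lemmas.

\begin{lemma}\label{lem:degree}
For every positive integer $d$, fewer than $2d$ vertices of a tournament have out-degree less than $d$. The same holds for in-degrees.
\end{lemma}

\begin{proof}
Any $2d$ vertices induce a tournament with average out-degree and in-degree $d-\frac12$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\ell\leq R\leq N$, and let $\mathcal E$ be a family of $\ell$-subsets of an $N$-set. If every $R$-subset contains a member of $\mathcal E$, then $|\mathcal E|\geq (N/R)^\ell$.
\end{lemma}

\begin{proof}
Double counting gives $|\mathcal E|\geq\binom N\ell/\binom R\ell\geq (N/R)^\ell$.
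\end{proof}

\subsection{A dependent random choice lemma}

The next lemma is a tournament version of a standard form of dependent random choice, see~\cite{KoSu,FoSu}. All the sets are defined from one random transitive subtournament; Dragani\'c and Sudakov~\cite{DrSu} use a clique in a similar way.

\begin{lemma}\label{lem:drc}
Let $\epsilon>0$, and let $T$ be a tournament whose order $N$ is large enough in terms of $\epsilon$. There are sets $A_1,\dots,A_5\subseteq V(T)$ with the following property. For all $i\in[5]$, $P\subseteq\bigcup_{j<i}A_j$ and $Q\subseteq\bigcup_{j>i}A_j$ with $|P|,|Q|\leq 2$, at least $N^{1-\epsilon}$ vertices of $A_i$ are between $P$ and $Q$. In particular, $|A_i|\geq N^{1-\epsilon}$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil 5/\epsilon\rceil$. Choose $5\ell$ vertices independently and uniformly at random. Let $Z_1$ be the set of the first $\ell$ of them, $Z_2$ the set of the next $\ell$, and so on. Let $A_i$ be the set of vertices between $\bigcup_{j<i}Z_j$ and $\bigcup_{j>i}Z_j$.

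Let $E$ be the event that $Z_i\Ra Z_j$ for all $i<j$. Any $2^{5\ell}$ vertices contain a copy of $TT_{5\ell}$, so by Lemma~\ref{lem:count} the probability of $E$ is at least $2^{-25\ell^2}$.

Fix $i\in[5]$ and sets $P,Q\subseteq V(T)$ of size at most $2$, and let $W$ be the set of vertices of $A_i$ between $P$ and $Q$. The set $W$ does not depend on $Z_i$. Hence the event
\begin{equation}\label{eq:bad}
|W|<N^{1-\epsilon}\quad\text{and}\quad Z_i\subseteq W
\end{equation}
has probability at most $N^{-\epsilon\ell}\leq N^{-5}$. There are $O(N^4)$ triples $(i,P,Q)$, so for large $N$ there is an outcome in which $E$ holds and~\eqref{eq:bad} fails for all of them.

Consider this outcome, and let $i,P,Q$ be as in the statement. We have $Z_i\subseteq A_i$ by $E$, and $P\Ra Z_i\Ra Q$ by the definition of the sets $A_j$. Thus $Z_i\subseteq W$, and so $|W|\geq N^{1-\epsilon}$.
\end{proof}

\subsection{Forks}

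We order the binary words in $\{0,1\}^r$ lexicographically. A {\bf fork} is a triple $(a,b,b')$ of such words, with $a<b<b'$, for which there is a word $\sigma$ such that $a$ begins with $\sigma0$ and both $b$ and $b'$ begin with $\sigma1$.

Our first lemma finds forks in small sets of words. It relies on the sunflower lemma of Erd\H{o}s and Rado~\cite{ErRa}: among more than $s!(\ell-1)^s$ distinct sets of size $s$, there are $\ell$ whose pairwise intersections are all equal.

\begin{lemma}\label{lem:sunflower}
Let $Y\subseteq\{0,1\}^r$ have size greater than $s!(r+1)^s$, and let $L(y)$ be a set of size less than $s$ for each $y\in Y$. Then $Y$ contains a fork $(a,b,b')$ with $L(b)\cap L(b')\subseteq L(a)$.
\end{lemma}

\begin{proof}
Enlarge each $L(y)$ to size $s$ with new elements private to $y$. The resulting sets are distinct, so the sunflower lemma gives $r+2$ words whose sets $L(y)$ have equal pairwise intersections. Any fork among these words is as required.

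It remains to see that a subset of $\{0,1\}^r$ without a fork has at most $r+1$ words. This is clear for $r=0$. For $r\geq1$, by induction, at most $r$ of its words begin with any given letter. Moreover, if one word begins with $0$, then at most one begins with $1$.
\end{proof}

Our second lemma realises all forks simultaneously in any tournament of polynomial order.

\begin{lemma}\label{lem:forks}
Let $r,m$ be positive integers, let $M=2^r$, and let $T$ be a tournament of order $N\geq 4mM^{10}$. There is an injection $\psi\colon\{0,1\}^r\to V(T)$ such that, for every fork $(a,b,b')$, at least $m$ vertices are between $\{\psi(a)\}$ and $\{\psi(b),\psi(b')\}$.
\end{lemma}

\begin{proof}
For each word $\sigma$ of length $i\leq r$, we construct a random set $U_\sigma$ of size at least $N/8^i\geq N/M^3\geq 8$. For the empty word we take $V(T)$. Suppose that $U_\sigma$ is defined and $i<r$. By Lemma~\ref{lem:degree}, the number of vertices of $U_\sigma$ with at least $|U_\sigma|/8$ in-neighbours and at least $|U_\sigma|/8$ out-neighbours in $U_\sigma$ is at least
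\[
|U_\sigma|-2\bigl(2\lceil |U_\sigma|/8\rceil-1\bigr)\geq |U_\sigma|/2-2\geq |U_\sigma|/4 .
\]
Choose one such vertex $w_\sigma$ uniformly at random, and set $U_{\sigma0}=U_\sigma\cap N^-(w_\sigma)$ and $U_{\sigma1}=U_\sigma\cap N^+(w_\sigma)$.

Call $(x,y,y')\in V(T)^3$ {\bf poor} if fewer than $m$ vertices are between $\{x\}$ and $\{y,y'\}$. A triple lies in $U_{\sigma0}\times U_{\sigma1}\times U_{\sigma1}$ only if $w_\sigma$ is one of these vertices. Given $U_\sigma$, this has probability at most $4m/|U_\sigma|$ for each poor triple in $U_\sigma^3$. So this product contains at most $4mN^2$ poor triples on average. There are $M-1$ words $\sigma$ of length less than $r$, and we fix an outcome in which their products contain fewer than $4mMN^2$ poor triples in total.

The sets $U_a$ with $a\in\{0,1\}^r$ are pairwise disjoint. Choose $\psi(a)\in U_a$ independently and uniformly at random. As $(a,b,b')$ ranges over the forks, the sets $U_a\times U_b\times U_{b'}$ are pairwise disjoint. Each has size at least $(N/M^3)^3$ and lies in one of the products above. Hence the expected number of forks mapped to a poor triple is less than
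\[
\frac{4mMN^2}{(N/M^3)^3}=\frac{4mM^{10}}{N}\leq 1,
\]
and some choice of $\psi$ has no such fork.
\end{proof}

\section{A sparse digraph with small unavoidability}\label{sec:upper}

In this section, we define the digraph $G$ and bound its unavoidability from above. From now on, $g$ is a sufficiently large power of $16$, and asymptotic notation refers to $g\to+\infty$. Set
\[
t=g^2,\qquad M=2^r=g^{15},\qquad \mu=g^{131},\qquad n_0=M^{13}t\mu=g^{328},\qquad n_1=g^{333}.
\]
The digraph $G$ has the following vertices, and no arcs other than those specified.
\begin{itemize}
\item A set $H$ of $t$ {\bf hubs}, partitioned into $g$ {\bf groups} of size $g$.
\item A set $X$, which is the disjoint union of $M^{10}$ copies of $\{0,1\}^r$, called {\bf blocks}. Thus $|X|=g^{165}$.
\item For every hub $h$ and every fork $(a,b,b')$ of a block, $\mu$ {\bf light connectors}, each with in-neighbourhood $\{h,a\}$ and out-neighbourhood $\{b,b'\}$.
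\item For every pair $\{h,h'\}$ of hubs in the same group and every pair $\{b,b'\}\subseteq X$, one {\bf heavy connector}, with in-neighbourhood $\{h,h'\}$ and out-neighbourhood $\{b,b'\}$.
\end{itemize}
To see that $G$ is acyclic, list the hubs, then the heavy connectors, and then the blocks, each in lexicographic order. Insert the light connectors of each fork $(a,b,b')$ just after $a$. All arcs then go forward.

Let $G_0$ be obtained from $G$ by deleting the heavy connectors. A block and its light connectors have at most $M+\binom M3t\mu\leq n_0/(2M^{10})$ vertices together, so $|V(G_0)|\leq n_0$. There are $g\binom g2\binom{|X|}2\leq n_1/4$ heavy connectors, so $|V(G)|\leq n_1$.

\begin{theorem}\label{thm:upper}
$\unvd(G)\leq g^{1/4}n_1$.
\end{theorem}

\begin{proof}
Let $T$ be a tournament of order $N=g^{1/4}n_1$. Let $A_1,\dots,A_5$ be given by Lemma~\ref{lem:drc} for $\epsilon=1/1333$, so that $N^{1-\epsilon}=n_1$.

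It suffices to find an embedding $\phi$ of $G_0$ with $\phi(H)\subseteq A_{i-1}$ and $\phi(X)\subseteq A_{i+1}$ for some $i\in\{2,4\}$. Indeed, every heavy connector then has at least $n_1\geq|V(G)|$ possible images in $A_i$, and we can embed the heavy connectors one at a time.

\begin{description}
\item[Case 1:] {\bf some $t$ vertices of $A_3$ have at least $5n_0$ common out-neighbours in $A_5$.}

Map $H$ onto these $t$ vertices, and let $B$ be their common out-neighbourhood in $A_5$. We embed the blocks and their light connectors in $B$, one block after the other. All the arcs leaving $H$ are then automatically present.

Let $m=n_0/M^{10}$. When we reach a block, at least $4n_0=4mM^{10}$ vertices of $B$ are unused. Map the block by applying Lemma~\ref{lem:forks} to the tournament they induce. Each light connector of the block has at least $m$ possible images in this tournament. Since the block and its light connectors have at most $m$ vertices together, we can embed these connectors greedily. We end with an embedding as required, for $i=4$.

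\item[Case 2:] {\bf any $t$ vertices of $A_3$ have fewer than $5n_0$ common out-neighbours in $A_5$.}

Let $B\subseteq A_5$ with $|B|\geq10n_0$. Say that $v\in A_3$ is {\bf bad for $B$} if it has fewer than $|B|/(4t)$ in-neighbours in $B$. Such a vertex dominates all but at most $|B|/(4t)+1\leq|B|/(2t)$ vertices of $B$, so $t$ of them would have at least $|B|/2\geq5n_0$ common out-neighbours in $B$. Hence fewer than $t$ vertices are bad for $B$.

Map $H$ injectively into $A_1$. We map $X$ into $A_3$ one vertex at a time, going through each block in lexicographic order. For $h\in H$ and already mapped vertices $a<b$ of one block, set
\[
B(h,a)=A_5\cap N^+(\phi(h))\cap N^+(\phi(a)),\qquad B(h,a,b)=B(h,a)\cap N^-(\phi(b)).
\]
By Lemma~\ref{lem:drc}, $|B(h,a)|\geq n_1$ as soon as $a$ is mapped. We shall maintain $|B(h,a,b)|\geq n_1/(4t)\geq10n_0$.

To map $x\in X$, choose an unused vertex of $A_3$ that is not bad for any of the sets $B(h,a)$ and $B(h,a,b)$ defined by the earlier vertices of its block. There are at most $tM^2$ such sets, so at most $t^2M^2+n_0<|A_3|$ vertices are excluded. This choice maintains the invariant.

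In the end, for every hub $h$ and every fork $(a,b,b')$ of a block,
\[
|B(h,a,b)\cap N^-(\phi(b'))|\geq\frac{n_1}{16t^2}\geq n_0 .
\]
Thus every light connector has at least $|V(G_0)|$ possible images, and we embed them greedily. This gives an embedding as required, for $i=2$.\qedhere
\end{description}
\end{proof}

\section{Blow-ups with large unavoidability}\label{sec:lower}

In this section, we construct a tournament that avoids $G[8]$, and we deduce Theorems~\ref{thm:two} and~\ref{thm:eight}.

\subsection{A perturbed transitive tournament}

Set
\[
N=g^{3/4}n_1,\qquad q=g^{14},\qquad p=\frac{(\log g)^2}{t},\qquad s=3000 .
\]
Partition a set of $N$ vertices into {\bf clusters} $K_1,\dots,K_q$ of size $N/q$. A {\bf marking} specifies, for each $i$ and each $x\in K_i$, a set of indices in $\{i+1,\dots,q\}$, which we say that $x$ {\bf marks}.

\begin{lemma}\label{lem:marking}
There is a marking with the following properties.
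\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For any eight distinct vertices, fewer than $s$ indices are marked by all of them.
\item\label{T2} For every $i$ and any $t/2$ vertices of $K_1\cup\dots\cup K_i$, fewer than $t/2$ indices $j>i$ are marked by none of them.
\item\label{T3} Every index is marked by at most $2pN$ vertices, and any two distinct indices are both marked by at most $2p^2N$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $i<j$ and $x\in K_i$, let $x$ mark $j$ with probability $p$, independently. Since $qp^8\leq 1/g$, the probability that~\ref{T1} fails is at most
\[
N^8(qp^8)^s\leq g^{2670-3000}=o(1).
\]
Since $pt=(\log g)^2$, the probability that~\ref{T2} fails is at most
\[
N^{t/2}q^{t/2}(1-p)^{t^2/4}\leq\bigl(N\e^{-pt/4}\bigr)^t=o(1).
\]
By Chernoff's bound, a binomial variable of mean $\lambda$ exceeds $2\lambda$ with probability at most $\e^{-\lambda/3}$. The quantities in~\ref{T3} are stochastically dominated by binomial variables of means $pN$ and $p^2N$ respectively. Hence~\ref{T3} fails with probability at most $q^2\e^{-p^2N/3}=o(1)$.
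\end{proof}

Fix such a marking, and define a tournament $T$ as follows. Orient the edges inside each cluster arbitrarily. For $x\in K_i$ and $y\in K_j$ with $i<j$, let
\begin{equation}\label{eq:arcs}
y\to x\ \text{ if $x$ marks $j$,}\qquad\text{and}\qquad x\to y\ \text{ otherwise.}
\end{equation}
In particular, a vertex cannot have both an in-neighbour and an out-neighbour in the same later cluster.

\subsection{\texorpdfstring{$8$}{8}-blow-ups}

\begin{theorem}\label{thm:lower}
The tournament $T$ does not contain $G[8]$. Hence $\unvd(G[8])>g^{3/4}n_1$.
\end{theorem}

\begin{proof}
Suppose for a contradiction that there are pairwise disjoint $8$-sets $S_v\subseteq V(T)$, for $v\in V(G)$, such that $S_u\Ra S_v$ for every arc $uv$ of $G$. For each $v\in V(G)$, let $\kappa(v)$ be the largest index of a cluster meeting $S_v$, and choose a vertex $\phi(v)\in S_v\cap K_{\kappa(v)}$. For $b\in X$, let $L(b)$ be the set of indices marked by all the vertices of $S_b$. By~\ref{T1}, $|L(b)|<s$. By~\eqref{eq:arcs},
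\begin{equation}\label{eq:labels}
\text{for $j>\kappa(b)$ and $y\in K_j$, we have $\{y\}\Ra S_b$ if and only if $j\in L(b)$.}
\end{equation}

Say that a fork $(a,b,b')$ of a block is {\bf trapped in $K_j$} if $\kappa(a)=\kappa(b)=\kappa(b')=j$ and $L(b)\cap L(b')\subseteq L(a)$. Let $\Lambda=s!(r+1)^s+1$, and note that $\Lambda=g^{o(1)}$. By Lemma~\ref{lem:sunflower}, any $\Lambda$ vertices of a block with the same value of $\kappa$ contain a trapped fork.

\begin{claim}\label{cl:trap}
If a fork is trapped in $K_j$, then $\phi$ maps all its light connectors into $K_j$.
\end{claim}

\begin{proofclaim}
Let $z$ be a light connector of such a fork $(a,b,b')$. The vertex $\phi(z)$ has the in-neighbour $\phi(a)$ and the out-neighbour $\phi(b)$ in $K_j$, so $\kappa(z)\geq j$. If $\kappa(z)>j$, then~\eqref{eq:labels} gives $\kappa(z)\in L(b)\cap L(b')\subseteq L(a)$. By~\eqref{eq:labels} again, $\{\phi(z)\}\Ra S_a$, which contradicts $S_a\Ra S_z$.
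\end{proofclaim}

Let $H_0$ be a set of $t/2$ hubs with the smallest values of $\kappa$, and let $\kappa_0=\max\{\kappa(h)\mid h\in H_0\}$. Thus $\kappa(h)\geq\kappa_0$ for all $h\in H\setminus H_0$. Call $b\in X$ {\bf late} if $\kappa(b)>\kappa_0$, and {\bf early} otherwise. The purpose of the light connectors is to make most of $X$ early.

\begin{claim}\label{cl:early}
At most $|X|/4$ vertices of $X$ are late.
\end{claim}

\begin{proofclaim}
Let $J$ be the set of indices $j>\kappa_0$ marked by no vertex of $\phi(H_0)$. By~\ref{T2}, $|J|<t/2$.

Suppose that a fork is trapped in $K_j$ for some $j>\kappa_0$. Every hub dominates a light connector of this fork, so by Claim~\ref{cl:trap} every vertex of $\phi(H_0)$ has an out-neighbour in $K_j$. Hence $j\in J$. It follows that each block has fewer than $q\Lambda=o(M)$ late vertices $b$ with $\kappa(b)\notin J$.

Assume that the claim fails. Then at least $M^{10}/8$ blocks have at least $M/8$ late vertices each. In such a block, the set $Y$ of vertices $b$ with $\kappa(b)\in J$ has size at least $M/10$. Among any $t\Lambda$ vertices of $Y$, some $\Lambda$ have the same value of $\kappa$, and so contain a trapped fork. By Lemma~\ref{lem:count}, $Y$ contains at least $\bigl(M/(10t\Lambda)\bigr)^3$ trapped forks.

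Each fork has $t\mu$ light connectors. So, by Claim~\ref{cl:trap}, the number of light connectors mapped into $\bigcup_{j\in J}K_j$ is at least
\[
\frac{M^{10}}8\left(\frac M{10t\Lambda}\right)^3t\mu=\frac{n_0}{8000\,t^3\Lambda^3}=g^{322-o(1)}.
\]
But this union has fewer than $tN/q=g^{322-1/4}$ vertices, a contradiction.
\end{proofclaim}

We now show that there is not enough room for the heavy connectors. Call an index {\bf popular} if it belongs to $L(b)$ for at least $|X|/(8s)$ vertices $b\in X$. There are at most $8s^2$ popular indices. Let $Z$ be the union of $K_{\kappa_0}$ and of the clusters with a popular index. Then $|Z|=O(N/q)=o(g^{320})$.

Call a pair $\{b,b'\}\subseteq X$ {\bf good} if $b$ and $b'$ are early and every index in $L(b)\cap L(b')$ is popular. For each $b\in X$, at most $s\cdot|X|/(8s)=|X|/8$ vertices $b'$ are such that $L(b)\cap L(b')$ contains an index that is not popular. So, by Claim~\ref{cl:early}, the number of good pairs is at least
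\[
\binom{3|X|/4}2-\frac{|X|^2}{16}\geq\frac{|X|^2}8=\frac{g^{330}}8 .
\]

\begin{claim}\label{cl:heavy}
Let $z$ be a heavy connector whose in-neighbours $h,h'$ lie in $H\setminus H_0$ and whose out-neighbours form a good pair. Then $\phi(z)\in Z$, or $\phi(z)$ marks both $\kappa(h)$ and $\kappa(h')$.
\end{claim}

\begin{proofclaim}
Let $b,b'$ be the out-neighbours of $z$. If $\kappa(z)=\kappa_0$, then $\phi(z)\in Z$. If $\kappa(z)>\kappa_0$, then $\kappa(z)\in L(b)\cap L(b')$ by~\eqref{eq:labels}, as $b$ and $b'$ are early. So $\kappa(z)$ is popular, and again $\phi(z)\in Z$. If $\kappa(z)<\kappa_0$, then $\phi(h)$ and $\phi(h')$ are in-neighbours of $\phi(z)$ in later clusters, and we conclude by~\eqref{eq:arcs}.
\end{proofclaim}

Since $|H\setminus H_0|=t/2$, some group contains a set $H_1$ of $g/2$ hubs outside $H_0$. Suppose first that $\kappa(h)\neq\kappa(h')$ for some $h,h'\in H_1$. Apply Claim~\ref{cl:heavy} to the heavy connectors from $\{h,h'\}$ to the good pairs. By~\ref{T3}, we obtain
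\[
\frac{g^{330}}8\leq|Z|+2p^2N=g^{330-1/4+o(1)},
\]
which is false. Hence $\kappa$ is constant on $H_1$. Now apply Claim~\ref{cl:heavy} to the heavy connectors from all the pairs in $H_1$ to the good pairs. Their images outside $Z$ all mark the same index, so~\ref{T3} gives
\[
\binom{g/2}2\frac{g^{330}}8\leq|Z|+2pN=g^{332-1/4+o(1)}.
\]
The left-hand side is of order $g^{332}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $n=g^{1/4}n_1=g^{1333/4}$, and obtain $D$ from $G$ by adding isolated vertices until the order is $n$. Every arc of $D$ has exactly one end that is a connector, and connectors have degree $4$. So $D$ has maximum average degree less than $8$. By Theorem~\ref{thm:upper}, $\unvd(D)=n$. By Theorem~\ref{thm:lower},
\[
\unvd(D[8])>g^{1/2}n=n^{1+2/1333}>n^{1+1/700}.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$2$}{2}-blow-ups}

An $8$-blow-up is the result of three successive $2$-blow-ups, so one of them must already cost a polynomial factor.

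\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $i\in\{0,1,2,3\}$, let $u_i=\unvd(G[2^i])$. The inequality $u_i\leq g^{1/4+i/6}n_1$ holds for $i=0$ by Theorem~\ref{thm:upper}, and fails for $i=3$ by Theorem~\ref{thm:lower}. Choose $i\in\{0,1,2\}$ such that it holds for $i$ and fails for $i+1$. Then $u_i\leq g^{334}$ and $u_{i+1}>g^{1/6}u_i$.

Let $n=u_i$, and obtain $D$ from $G[2^i]$ by adding isolated vertices until the order is $n$. Then $\unvd(D)=n$. Every arc of $D$ has exactly one end that is a copy of a connector, and these copies have degree $4\cdot2^i\leq16$. So $D$ has maximum average degree less than $32$. For every $k\geq2$, the digraph $D[k]$ contains $G[2^{i+1}]$, and therefore
\[
\unvd(D[k])\geq u_{i+1}>g^{1/6}n\geq n^{1+1/2004}.
\]
Finally, $n\geq|V(G)|$ tends to infinity with $g$, so we obtain infinitely many values of $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLLPR}
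P.~Aboulker, F.~Havet, W.~Lochet, R.~Lopes, L.~Picasarri-Arrieta, and C.~Rambaud.
Blow-ups and extensions of trees in tournaments.
{\em Electron. J. Combin.}, 33:P3.22, 2026. arXiv:2410.23566.

\bibitem{BMSW1}
D.~Brada\v{c}, P.~Morawski, B.~Sudakov, and Y.~Wigderson.
Ordered Ramsey numbers of graphs with $m$ edges.
arXiv:2412.17599, 2024.

\bibitem{BMSW2}
D.~Brada\v{c}, P.~Morawski, B.~Sudakov, and Y.~Wigderson.
Ramsey numbers of digraphs with local edge structure.
arXiv:2509.05055, 2025.

\bibitem{paths}
N.~Dragani\'c, F.~Dross, J.~Fox, A.~Gir\~ao, F.~Havet, D.~Kor\'andi, W.~Lochet, D.~Munh\'a Correia, A.~Scott, and B.~Sudakov.
Powers of paths in tournaments.
{\em Combin. Probab. Comput.}, 30:894--898, 2021.

\bibitem{DMSY}
N.~Dragani\'c, D.~Munh\'a Correia, B.~Sudakov, and R.~Yuster.
Ramsey number of 1-subdivisions of transitive tournaments.
arXiv:2110.06919, 2021.

\bibitem{DrSu}
N.~Dragani\'c and B.~Sudakov.
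Ramsey numbers of sparse graphs: the power of many cliques.
arXiv:2612.02430, 2026.

\bibitem{ErMo}
P.~Erd\H{o}s and L.~Moser.
On the representation of directed graphs as unions of orderings.
{\em Publ. Math. Inst. Hungar. Acad. Sci.}, 9:125--132, 1964.

\bibitem{ErRa}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
{\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FHW}
J.~Fox, X.~He, and Y.~Wigderson.
Ramsey numbers of sparse digraphs.
{\em Israel J. Math.}, 263:1--48, 2024.

\bibitem{FoSu}
J.~Fox and B.~Sudakov.
Dependent random choice.
{\em Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{GRR}
R.~L. Graham, V.~R\"odl, and A.~Ruci\'nski.
On graphs with linear Ramsey numbers.
{\em J. Graph Theory}, 35:176--192, 2000.

\bibitem{HaTh}
R.~H\"aggkvist and A.~Thomason.
Trees in tournaments.
{\em Combinatorica}, 11:123--130, 1991.

\bibitem{KoSu}
A.~Kostochka and B.~Sudakov.
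On Ramsey numbers of sparse graphs.
{\em Combin. Probab. Comput.}, 12:627--641, 2003.

\bibitem{KMO}
D.~K\"uhn, R.~Mycroft, and D.~Osthus.
A proof of Sumner's universal tournament conjecture for large tournaments.
{\em Proc. London Math. Soc.}, 102:731--766, 2011.

\bibitem{MW}
P.~Morawski and Y.~Wigderson.
Oriented Ramsey numbers of graded digraphs.
arXiv:2405.01069, 2024.

\end{thebibliography}

\end{document}
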